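# The power-law skew of a two-factor Markovian volatility model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a finite-dimensional diffusion can produce the at-the-money skew $t^{H-1/2}$ of rough volatility at every date and in every state. For each $H\in(0,\frac12)$ we construct, by convex integration, a time-homogeneous, uniformly elliptic stochastic volatility model with two Brownian factors whose skew is negative and of exact order $t^{H-1/2}$. A single autonomous factor is never enough.

We also find the sharp regularity threshold. For an $\alpha$-Hölder diffusion matrix and a $\beta$-Hölder spot variance, with $\alpha\le\beta$, such a skew is possible if and only if $\alpha+\beta\le 2H$.

## 1. Introduction

A basic test for a stochastic volatility model $dS_t=S_t\sigma_t\,dW_t$ is its *at-the-money skew*, the slope of the implied volatility $\sigma_{\rm imp}(\kappa,t)$ at log-strike $\kappa=0$. For equity indexes the skew is well described, day after day, by a power of the maturity:
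$$\partial_\kappa\sigma_{\rm imp}(0,t)\approx-c\,t^{H-1/2},\qquad 0<H<\tfrac12,\tag{1.1}$$
cf. [BFG, F17] (see [GE] for doubts about the shortest maturities). Two standard mechanisms produce (1.1): jumps in the price [FO] and fractional volatility [ALV, BFG, F17]. The first gives up continuity, and the second gives up the finite-dimensional Markov property.

Caravenna and Corbetta [CC] showed that a steep *smile* needs neither sacrifice. In the multiscaling model of [ACDP], which is Markov and has a continuous price, they proved that implied volatility blows up at every fixed $\kappa\ne0$ as $t\downarrow0$. Their smile is symmetric, however, so its skew vanishes, and they suggest price jumps as a way to tilt it. This leaves a question: *can a finite-dimensional Markov model with a continuous price obey (1.1) at all dates?*

Earlier work points to a negative answer. Fukasawa [F17] proved that the skew of a diffusion model with a $C^1$ volatility function has a finite limit. He observed that (1.1) at all dates would require a function that is singular everywhere, set this possibility aside, and built an infinite-dimensional model instead. The exploding skews of [P, CNN] come from singularities on a hypersurface of the state space. The Markovian approximations of [AE] imitate (1.1) only down to a positive maturity.

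There is also an evident obstacle. The skew measures a slope of the volatility function, and a bounded function cannot be very steep in the same direction everywhere.

We prove that the answer is nevertheless positive, and we determine how irregular the coefficients must be.

- For every $H$, a model with *two Brownian factors* has a negative skew of exact order $t^{H-1/2}$, uniformly over all states (Theorem 3.1(a)).
- With finitely many more factors, the constant $c$ in (1.1) and the skew stickiness ratio of rough volatility are matched to any prescribed accuracy, all the way down to $t=0$ (Theorem 3.1(b)).
- The Hölder exponents of these models are optimal among uniformly elliptic diffusions of any dimension. In this class, local volatility and one-factor models cannot obey (1.1) in all states (Theorem 3.2).
- Combined with the shocks of [ACDP, CC], the construction gives a Markov model with continuous price, multiscaling of moments and power-law skew (Corollary 3.4).

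Here is the plan of the paper.

- Section 2 defines the models.
- Sections 3 and 4 state the results, which are discussed in §3.4.
- Section 5 contains the key estimates on oscillating waves.
- Sections 6–9 prove the four theorems.
- Appendix A proves the two corollaries.

## 2. The model

We write $\|\cdot\|$ for the supremum norm and $[\cdot]_\alpha$ for the Hölder seminorm. *Periodic* means $2\pi$-periodic in each variable. The standard Gaussian density and distribution function are $\phi$ and $\Phi$.

### 2.1. Diffusion models

Fix $0<\alpha\le\beta<1$. Let $Z=(X,Y)$ be a diffusion in $\mathbb R\times\mathbb R^d$, $d\ge0$, with states $z=(x,y)$ and generator
$$\tfrac12\sum_{i,j=0}^d a_{ij}(z)\partial_i\partial_j+\sum_{i=0}^d b_i(z)\partial_i .$$
The price is $S=e^X$ and the spot variance is $V:=a_{00}$.

**Definition 2.1.** The model belongs to $\mathcal M(\alpha,\beta)$ if $a$ and $b$ are bounded and $\alpha$-Hölder, $a$ is uniformly positive definite, $V$ is $\beta$-Hölder, and $b_0=-V/2$. It is a *one-factor model* if $d=0$ (local volatility), or if $d=1$ and $a,b$ depend only on $y$.

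These models are unique in law [SV], and $S$ is a martingale.

### 2.2. Brownian factor models

Let $B$ and $B^\perp$ be independent Brownian motions in $\mathbb R^d$ and $\mathbb R$, and let $\bar\sigma>0$. Our examples have the form
$$Y_t=y+B_t,\qquad \frac{dS_t}{S_t}=\bar\sigma\,v(Y_t)\,dW_t,\qquad dW_t=\rho(Y_t)\cdot dB_t+\sqrt{1-|\rho(Y_t)|^2}\,dB^\perp_t .\tag{2.1}$$
Here $v:\mathbb R^d\to[\frac12,2]$ is periodic and $\beta$-Hölder. The correlation $\rho:\mathbb R^d\to\mathbb R^d$ is periodic and $\alpha$-Hölder, with $|\rho|\le\frac34$.

Such a model lies in $\mathcal M(\alpha,\beta)$. Its volatility is stationary when $y$ is uniform on the torus. The value of $X_0$ plays no role, so we take $X_0=0$ and call $y$ the state.

### 2.3. Option price and implied volatility

The normalized put price is $\mathsf P(\kappa,t;z):=\mathrm E_z[(e^\kappa-e^{X_t-x})^+]$. The implied volatility is defined by
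$$\mathsf P(\kappa,t;z)=\mathsf P_{BS}\big(\kappa,\sigma_{\rm imp}(\kappa,t;z)\sqrt t\big),\qquad \mathsf P_{BS}(\kappa,s):=e^\kappa\Phi(\tfrac\kappa s+\tfrac s2)-\Phi(\tfrac\kappa s-\tfrac s2).\tag{2.2}$$
It is $C^1$ in $\kappa$, because $X_t$ has a density. The skew is
$$\mathcal S(t;z):=\partial_\kappa\sigma_{\rm imp}(0,t;z).$$
By the Markov property, the skew quoted at date $s$ is $\mathcal S(t;Z_s)$.

**Definition 2.2.** A model has a *persistent power-law skew of index $H$* if, for every state $z$, the quantity $t^{1/2-H}\mathcal S(t;z)$ stays between two negative constants as $t\downarrow0$.

For the model (2.1) and $\vartheta\in(0,1]$, the *skew stickiness ratio* [B] at lag $\vartheta t$ is
$$\mathcal R_\vartheta(t;y):=\frac{\mathrm{Cov}\big(X_{\vartheta t},\,\sigma_{\rm imp}(0,t;Y_{\vartheta t})\big)}{\mathrm{Var}(X_{\vartheta t})\;\mathcal S(t;y)} .$$

## 3. Main results: implied volatility

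Throughout the paper $H\in(0,\frac12)$. "For small $t$" means for $t\le t_0$, where $t_0>0$ does not depend on the state.

### 3.1. Existence

**Theorem 3.1 (Power-law skew).** *Let $0<\alpha\le\beta$ with $\alpha+\beta=2H$. The functions $v,\rho$ below work for every $\bar\sigma>0$.*

*(a) Let $d=2$ if $\alpha+H<\frac12$, and $d=3$ otherwise. There are a model (2.1) and constants $0<c_1<c_2$ such that, for all $y$ and small $t$,*
$$-c_2\,t^{H-1/2}\le\mathcal S(t;y)\le-c_1\,t^{H-1/2}.\tag{3.1}$$
*If $\alpha<\beta$, then for every $R$, uniformly in $y$ and $|\kappa|\le R\sqrt t$,*
$$\sigma_{\rm imp}(\kappa,t;y)=\sigma_{\rm imp}(0,t;y)+\mathcal S(t;y)\,\kappa+o(t^H).\tag{3.2}$$

*(b) Given $c,\varepsilon>0$ and $\vartheta\in(0,1]$, there are $d<\infty$ and a model (2.1) such that, for all $y$ and small $t$,*
$$\big|t^{1/2-H}\mathcal S(t;y)+c\big|\le\varepsilon,\tag{3.3}$$
$$\big|\mathcal R_\vartheta(t;y)-r_H(\vartheta)\big|\le\varepsilon,\qquad r_H(\vartheta):=\frac{(1+\vartheta)^{H+3/2}-1-\vartheta^{H+3/2}}{\vartheta}.\tag{3.4}$$

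Taking $\alpha<\min\{H,\frac12-H\}$ shows that two factors give both (3.1) and (3.2), for every $H$. As $\vartheta\downarrow0$ we have $r_H(\vartheta)\to H+\frac32$, the value found under rough volatility [B, F26].

### 3.2. Obstructions

**Theorem 3.2 (Obstructions).** *Consider a model in $\mathcal M(\alpha,\beta)$, of any dimension.*

*(a) For every $\varphi\in C^1_c(\mathbb R^{1+d})$, as $t\downarrow0$,*
$$\int\varphi(z)\,\mathcal S(t;z)\,dz=\begin{cases}O\big(t^{(\alpha+\beta-1)/2}\big)&\text{if }\alpha+\beta<1,\\ O(\log\frac1t)&\text{if }\alpha+\beta=1,\\ O(1)&\text{if }\alpha+\beta>1.\end{cases}$$

*(b) Suppose that $\alpha+\beta>2H$, or that the model is a one-factor model. Then the states $z$ with $\limsup_{t\downarrow0}t^{1/2-H}\mathcal S(t;z)<0$ form a meagre set.*

**Corollary 3.3 (Sharp threshold).** *The class $\mathcal M(\alpha,\beta)$ contains a model with a persistent power-law skew of index $H$ if and only if $\alpha+\beta\le2H$. No such model is a one-factor model.*

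### 3.3. Adding volatility shocks

Let $(\varsigma_t)$ be the volatility process of [ACDP, CC]. It is a constant multiple of $\mathsf a_t^{D-1/2}$, where $0<D<\frac12$ and $\mathsf a_t$ is the time since the last shock. Shocks arrive as a Poisson process, and $\mathsf a_0>0$ is given. We take the shocks independent of $(B,B^\perp)$.

**Corollary 3.4 (Multiscaling with power-law skew).** *In either model of Theorem 3.1, replace $\bar\sigma$ by $\varsigma_t$. Then $(X,Y,\mathsf a)$ is Markov and $S$ is a continuous martingale. For every $\mathsf a_0>0$, the respective conclusions (3.1)–(3.3) remain true. For every $q\ge1$, the moment $\mathrm E|X_t|^q$ is of exact order $t^{\min\{q/2,\,Dq+1\}}$ as $t\downarrow0$.*

### 3.4. Discussion

**The mechanism.** Heuristically, the skew is an average of $\rho\cdot\nabla v$ at scale $\sqrt t$. Add to $v$ a wave of frequency $\lambda$ and amplitude $\lambda^{-\beta}$. In general this contributes $\lambda^{1-\beta}$, with an oscillating sign. We cancel this contribution by making the wave nearly constant along the flow of the vector field $\rho$ built so far.

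We then add to $\rho$ a wave of amplitude $\lambda^{-\alpha}$ that points downhill for the new wave of $v$. Their product is negative and has size $\lambda^{1-\alpha-\beta}$. At $\lambda=t^{-1/2}$ this is $t^{H-1/2}$.

**Origin of the techniques.** Adding resonant oscillations one scale at a time is the convex integration method of Nash [N]. Transported phases glued by cutoffs come from work on Onsager's conjecture [I, BDIS]. Our commutator estimate is of DiPerna–Lions type [DL], and Theorem 3.2(a) is in the spirit of [CET].

On the pricing side, conditioning on the factors goes back to [RT]. The first-order link between skew and spot–volatility covariance is known from [ALV, BG]. We prove a version of it for Hölder coefficients.

**Comparison with rough volatility.** Relations (3.1)–(3.2) give the $H$-power law in the sense of Fukasawa [F21b], at every expiry. By [F21a, F21b] this is impossible when the volatility paths are Hölder of order above $H$. For a diffusion, that corresponds to the restriction $\beta\le2H$. Corollary 3.3 shows that the true restriction is stronger. If all coefficients have the same exponent, it must be at most $H$.

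**Limitations and open questions.** Our results concern the limit $t\downarrow0$. The constructed $t_0$ is very small, and we make no claim about calibration. The dimension in Theorem 3.1(b) grows as $\varepsilon\downarrow0$, and we do not know whether $t^{1/2-H}\mathcal S$ can converge to a negative limit in every state. We also leave open the case $d=1$ with coefficients depending on both $x$ and $y$.

## 4. Main results: leverage function and option price

Consider a model (2.1), and let $T_u$ be the heat semigroup, $T_uv(y)=\mathrm E[v(y+B_u)]$. We write $\iint$ for the integral over $0<r<s<t$. The *leverage function* $F$ and two related averages are
$$F(u,y):=\rho(y)\cdot\nabla T_uv(y),\qquad \Theta(t;y):=\iint \mathrm E[F(s-r,Y_r)],\qquad \hat v(t;y):=\frac1t\int_0^tT_sv(y)\,ds .$$

Given the starting point $y$, a *comparison function* is a Borel function $\bar F(u,\cdot)$ that is invariant under translations in the direction $\rho(y)$. For such a function we set
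$$\Delta:=\iint\Big(\mathrm E\big|(F-\bar F)(s-r,Y_r)\big|+[\rho]_\alpha(td)^{\alpha/2}\,\|\bar F(s-r,\cdot)\|\Big),\qquad \mathcal E:=t^{-3/2}\Delta+[v]_\beta^2\,(td)^\beta .$$

**Theorem 4.1 (Leverage function).** *Let $\alpha,\beta$ be as in Theorem 3.1, and let $\delta\in(0,\frac12]$.*

*(a) With $d$ as in Theorem 3.1(a), there are a model (2.1) and constants $c_3,c_4>0$ such that $d[v]_\beta^2\le\delta c_3$ and, for all $y$ and small $t$,*
$$c_3\,t^{H+3/2}\le-\Theta(t;y)\le c_4\,t^{H+3/2}.$$
*For suitable comparison functions, $\Delta=o(t^{H+3/2})$ uniformly in $y$.*

*(b) Let $c'>0$ and $\gamma:=\frac12-H$. There are $d<\infty$ and a model (2.1) with $\|v-1\|\le\delta$ and $d[v]^2_\beta\le\delta$ such that, for all $y$, all $r>0$ and small $u$,*
$$\mathrm E\big|F(u,Y_r)+c'u^{-\gamma}\big|\le C c'\delta^\gamma\,u^{-\gamma}\big(1+(u/r)^{\gamma/2}\big).\tag{4.1}$$
*The constant $C$ depends only on $H$.*

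**Theorem 4.2 (Option price).** *Consider any model (2.1) and any comparison function, and suppose $\ell:=\bar\sigma\sqrt t\le1$. Put $\hat\sigma:=\bar\sigma\hat v$ and $\mathcal V(\kappa):=\partial_\sigma\mathsf P_{BS}(\kappa,\sigma\sqrt t)|_{\sigma=\hat\sigma}$. Then*
$$\mathsf P(\kappa,t;y)=\mathsf P_{BS}(\kappa,\hat\sigma\sqrt t)+\mathcal V(\kappa)\,\frac{\Theta}{\hat v\,t^2}\Big(\kappa+\frac{\hat\sigma^2t}2\Big)+\mathsf e(\kappa),\tag{4.2}$$
*where $|\mathsf e(\kappa)|\le Ce^\kappa\ell\,\mathcal E$ and $|\mathsf e'(\kappa)|\le Ce^\kappa\mathcal E$, with an absolute constant $C$.*

## 5. Key estimates on transported waves

In this section we work in the plane, with points $\zeta=(w,\xi)$, and we put $\mathbf e:=(0,1)$. The constants $C,c>0$ are absolute.

Fix a nonnegative $\chi\in C_c^\infty((-1,1))$ with $\sum_{j\in\mathbb Z}\chi(\cdot-j)^2=1$. Fix a smooth function $\varpi$ supported in the disc of radius $\frac14$ about $\mathbf e$, with $\varpi(\mathbf e)=1$. Let $\Pi_\nu$ be the Fourier multiplier with symbol $\varpi(\omega/\nu)$.

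On this disc $|\omega|^2/2\ge\frac9{32}>\frac14$. Hence the convolution kernel $\mathcal K_u$ of $T_u\Pi_\nu$ satisfies
$$\int(\nu|\zeta|)^k\,|\nabla^j\mathcal K_u(\zeta)|\,d\zeta\le C_{j,k}\,\nu^je^{-\nu^2u/4},\qquad u\ge0.\tag{5.1}$$

### 5.1. A single wave

Take $\eta\in(0,\frac14]$, $\nu\in\mathbb N$, a number $G$ and a smooth periodic function $h$ such that
$$\|h\|\le\eta,\qquad\|\nabla h\|\le G,\qquad1\le G\le\eta^2\nu .\tag{5.2}$$
Put $\mathcal D:=\frac12\partial_w+h\,\partial_\xi$ and $L:=\pi/\lceil\pi G/\eta\rceil$. Then $GL\le\eta$ and $1/L\le2G/\eta\le2\eta\nu$.

For a parity $p\in\{0,1\}$ let $\chi_p(w):=\sum_{j\equiv p\ (2)}\chi(w/L-j)$, so that $\chi_0^2+\chi_1^2=1$. The strips $|w-jL|<L$ with $j\equiv p$ are disjoint. On each of them define the phase $\theta$ by
$$\mathcal D\theta=0,\qquad\theta(jL,\xi)=\nu\xi .$$
The *wave of frequency $\nu$ and parity $p$* is
$$\psi:=\nu^{-1}\,\mathrm{Im}\,\Pi_\nu f,\qquad\text{where}\quad f:=\chi_p\,e^{i\theta}.$$
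Both $f$ and $\psi$ are smooth. They are periodic because $\nu$ and $\pi/L$ are integers.

**Lemma 5.1.** *We have $\nu/2\le\partial_\xi\theta\le2\nu$ and $|\nabla\theta-\nu\mathbf e|+|\chi_p'|\le C\eta\nu$. Moreover, with $\tau:=\nu^2u$,*
$$\|\nabla^jT_u\psi\|\le C\nu^{j-1}e^{-\tau/4},\qquad j=0,1,2,\tag{5.3}$$
$$\|\mathcal DT_u\psi\|\le C\,\frac G{\eta\nu}\,e^{-\tau/4},\tag{5.4}$$
$$\|\Pi_\nu f-f\|\le C\eta,\qquad\|\partial_\xi T_u\psi-e^{-\tau/2}\,\mathrm{Re}f\|\le C\eta\,e^{-\tau/4}.\tag{5.5}$$

*Proof.* The phase is constant along the curves $d\xi/dw=2h$. Hence $\partial_\xi\theta/\nu\in[e^{-2GL},e^{2GL}]$ and $\partial_w\theta=-2h\,\partial_\xi\theta$. Together with $|\chi_p'|\le C/L$, this gives the first assertions. Relation (5.3) follows from (5.1) and $|f|\le1$.

For (5.4) we use the identity
$$\mathcal D(\mathcal K_u*f)=\mathcal K_u*(\mathcal Df+f\,\partial_\xi h)+\int\partial_\xi\mathcal K_u(\zeta)\,\big(h-h(\cdot-\zeta)\big)\,f(\cdot-\zeta)\,d\zeta .\tag{5.6}$$
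Here $\mathcal Df=\frac12\chi_p'e^{i\theta}$ is bounded by $CG/\eta$, and $|h-h(\cdot-\zeta)|\le G|\zeta|$. Now apply (5.1).

Finally, $e^{-i\nu\xi}f$ is $C\eta\nu$-Lipschitz. So if convolution with a kernel $\mathcal K$ multiplies $e^{i\nu\xi}$ by a number $\mu$, then
$$\|\mathcal K*f-\mu f\|\le C\eta\nu\int|\zeta||\mathcal K(\zeta)|\,d\zeta.$$
We obtain (5.5) by taking $\mathcal K=\mathcal K_0$ with $\mu=1$, and $\mathcal K=\partial_\xi\mathcal K_u/(i\nu)$ with $\mu=e^{-\tau/2}$. ∎

By (5.5) we can fix an absolute $\eta_*\in(0,\frac14]$ with the following property: when $\eta=\eta_*$, we have $|\Pi_\nu f|\ge\frac12$ wherever $\chi_p^2\ge\frac12$.

### 5.2. A packet of waves

Assume (5.2) with $\eta=\eta_*$ and $\nu=\lambda$. Let $K=2^M$ with $M\ge1$. For $0\le i\le M$, let $\psi_i$ be the wave of frequency $\nu_i=2^i\lambda$ and parity $i\bmod2$, all built from the same $h,G,\eta$. The associated *packet* is $U:=\sum_{i=0}^M\psi_i$.

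**Lemma 5.2.** *Let $(\zeta_s)$ be a planar Brownian motion with any starting point. If $K^2\lambda^2t\ge1$, then*
$$\mathrm E\Big[\Big(\int_0^t\partial_\xi U(\zeta_s)\,ds\Big)^2\Big]\ge c\,t^2\min\Big\{1,\frac1{\lambda^2t}\Big\}.$$

*Proof.* Put $\Xi_u:=\int_0^uT_s\partial_\xi^2U\,ds$. In the martingale representation of $\int_0^t\partial_\xi U(\zeta_s)ds$, the integrand against the second coordinate is $\Xi_{t-r}(\zeta_r)$. The left side is therefore at least
$$\int_{t/3}^{2t/3}\mathrm E[\Xi_{t-r}(\zeta_r)^2]\,dr .\tag{5.7}$$

Let $\nu$ be the smallest of $\nu_0,\dots,\nu_{M-1}$ with $\nu^2t\ge\frac14$. Either $\nu=\lambda$ or $\nu^2t<1$. In both cases (5.3) gives, for $u\in[t/3,t]$,
$$\|\Xi_u\|\le C\sum_i\min\{\nu_it,1/\nu_i\}\le C/\nu .\tag{5.8}$$

Fix a point $\zeta^*$. The frequencies $\nu$ and $2\nu$ have opposite parities, so one of them, say $\nu'$, has $|\Pi_{\nu'}f(\zeta^*)|\ge\frac12$ for the corresponding $f$. The disc $|\omega-\nu'\mathbf e|\le\nu'/3$ contains the spectrum of $\Pi_{\nu'}f$. It misses the spectrum of the complex conjugate and those of all the other waves.

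The map $U\mapsto\Xi_u$ has symbol $-2\omega_2^2|\omega|^{-2}(1-e^{-u|\omega|^2/2})$. Since $\nu^2u\ge\frac1{12}$, on the disc this symbol is bounded away from zero and has uniformly bounded derivatives in $\omega/\nu'$. Dividing a smooth cutoff by it, we get a kernel $\mathcal K$ with
$$\mathcal K*\Xi_u=\frac{\Pi_{\nu'}f}{2i\nu'},\qquad|\mathcal K(\zeta)|\le C\nu^2(1+\nu|\zeta|)^{-3}.$$

Thus $\int|\mathcal K(\zeta)|\,|\Xi_u(\zeta^*-\zeta)|\,d\zeta\ge1/(8\nu)$. By (5.8), the region $|\zeta|>R/\nu$ contributes at most half of this lower bound when $R$ is a large absolute constant. By the Cauchy–Schwarz inequality, the mean of $\Xi_u^2$ over *every* square of side $2R/\nu$ is at least $c/\nu^2$.

Tile the plane by such squares. For $r\ge t/3\ge1/(12\nu^2)$, the lower Riemann sum of the density of $\zeta_r$ on this tiling is at least $c$. Hence (5.7) is at least $ct/\nu^2$, which proves the claim in both cases. ∎

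## 6. Proof of Theorem 4.1 (leverage function)

We use the following standard fact. Suppose $\lambda_n$ grows geometrically and $\|\varphi_n\|+\lambda_n^{-1}\|\nabla\varphi_n\|\le\lambda_n^{-s}$, with $0<s<1$. Then $[\sum_n\varphi_n]_s$ is bounded by a constant that does not depend on where the sum starts.

### 6.1. Proof of part (a)

Put $m:=d-1$. In both cases $m(1-\alpha)>\frac12+H$. We choose three large parameters in this order: a power of two $Q$, a number $A$, and an integer $n_0$. In Steps 1–3, the constants $C,c$ depend only on $H$ and $\alpha$.

*Step 1. Construction.* Let $\lambda_n:=Q^n$ for $n\ge n_0$, and let $K=2^M\in[Q^{1/2+H},2Q^{1/2+H})$.

Level $n$ lives in the plane $(w,\xi)=(y_1,y_{1+j})$, where $j\in\{1,\dots,m\}$ and $j\equiv n\pmod m$. We define functions $h_n$ recursively. We write $h_{<n}$ and $h_{>n}$ for the sums over earlier and later levels *in the same plane*.

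Given $h_{<n}$, let $U_n$ be the packet built from
$$h=h_{<n},\qquad\lambda=\lambda_n,\qquad G=G_n:=C_*AKQ^{-m(1-\alpha)}\lambda_n^{1-\alpha},$$
and let $\mathcal D_n$ be the corresponding operator $\mathcal D$. Set
$$g_n:=\partial_\xi U_n,\qquad h_n:=A\lambda_n^{-\alpha}g_n,\qquad v_n:=A^{-1}\lambda_n^{1-\beta}U_n .$$
By (5.3),
$$\|h_n\|\le CAM\lambda_n^{-\alpha},\qquad\|\nabla h_n\|\le CAK\lambda_n^{1-\alpha},\qquad\|v_n\|+\lambda_n^{-1}\|\nabla v_n\|\le CA^{-1}M\lambda_n^{-\beta}.$$
These constants do not depend on $C_*$, so we can fix $C_*$ such that $\|\nabla h_{<n}\|\le G_n$. The other conditions in (5.2) hold when $n_0$ is large. The recursion is therefore well defined.

Let $h^j$ be the sum of all the $h_n$ in the $j$-th plane, and put
$$v:=1+\sum_nv_n,\qquad\rho:=-(\tfrac12,h^1,\dots,h^m).$$
Then $\rho$ is $\alpha$-Hölder and $[v]_\beta\le C_Q/A$. For large $n_0$ this is a model (2.1).

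*Step 2. The leverage function.* Put $\mu_n:=\lambda_n^{1-2H}$. By definition,
$$-F(u,\cdot)=\sum_n\big(\mathcal D_nT_uv_n+h_n\,\partial_\xi T_uv_n+h_{>n}\,\partial_\xi T_uv_n\big).\tag{6.1}$$
The middle term equals $\mu_n\,g_n\,T_ug_n$. We bound the first term by (5.4). We bound the third by (5.3) and $\|h_{>n}\|\le CAMQ^{-\alpha}\lambda_n^{-\alpha}$. This gives
$$\Big\|F(u,\cdot)+\sum_n\mu_n\,g_n\,T_ug_n\Big\|\le C\epsilon_Q\sum_n\mu_ne^{-\lambda_n^2u/4},\qquad\epsilon_Q:=KQ^{-m(1-\alpha)}+M^2Q^{-\alpha}.\tag{6.2}$$
By the choice of $m$, we have $\epsilon_Q\to0$ as $Q\to\infty$. We also have
$$\|F(u,\cdot)\|\le CM^2\sum_n\mu_ne^{-\lambda_n^2u/4}.\tag{6.3}$$

*Step 3. Sign and size of $\Theta$.* Put $\mathsf w_n:=\mu_nt^2\min\{1,1/(\lambda_n^2t)\}$, so that $\iint\mu_ne^{-\lambda_n^2(s-r)/4}\le4\mathsf w_n$. By the Markov property, each main term in (6.2) integrates to a square:
$$\iint\mathrm E\big[(g_nT_{s-r}g_n)(Y_r)\big]=\iint\mathrm E[g_n(Y_r)g_n(Y_s)]=\tfrac12\,\mathrm E\Big[\Big(\int_0^tg_n(Y_s)\,ds\Big)^2\Big].$$
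Lemma 5.2 then yields
$$-\Theta\ge c\sum_{n:\,K^2\lambda_n^2t\ge1}\mathsf w_n-C\epsilon_Q\sum_n\mathsf w_n .$$

Suppose some levels are missing from the first sum, and let $n^*$ be the last of them. For large $Q$, their weights add up to at most $2\mu_{n^*}t^2$. On the other hand, $\lambda_{n^*+1}^2t<Q^2/K^2\le Q^{1-2H}$, so $\mathsf w_{n^*+1}\ge\mu_{n^*}t^2$. Hence the first sum is always at least $\frac13\sum_n\mathsf w_n$.

We now fix $Q$ so large that $-\Theta\ge c\sum_n\mathsf w_n$. By (6.3), also $-\Theta\le CM^2\sum_n\mathsf w_n$. With $\tau_n:=\lambda_n^2t$ we have
$$\mathsf w_n=t^{H+3/2}\min\{\tau_n^{1/2-H},\tau_n^{-1/2-H}\}.\tag{6.4}$$
For $t\le\lambda_{n_0}^{-2}$, some $\tau_n$ lies in $[1,Q^2)$. This proves the bounds on $\Theta$, with $c_3,c_4$ independent of $A$ and $n_0$. We choose $A$ such that $d[v]_\beta^2\le\delta c_3$, and then we fix $n_0$.

*Step 4. The comparison function.* From now on $C$ may depend on the whole construction. Let $\mathsf p$ be the orthogonal projection onto $\rho(y)^\perp$. Take
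$$\bar F(u,y+y'):=F(u,y+\mathsf py').$$
By (6.3), the second term of $\Delta$ is $O(t^{H+3/2+\alpha/2})$. For the first term we use the norms
$$N_\lambda(\varphi):=\|\varphi\|+\lambda^{-1}\|\nabla\varphi\|+\lambda^{\alpha-1}\|\rho\cdot\nabla\varphi\|.$$
They are submultiplicative and nonincreasing in $\lambda$. Since $\rho$ is $\alpha$-Hölder,
$$N_\lambda(\varphi(\cdot-\zeta))\le C(1+\lambda|\zeta|)\,N_\lambda(\varphi).$$
So (5.1) controls convolutions with $\mathcal K_u$ and its derivatives in these norms too.

Let $f=\chi_pe^{i\theta}$ belong to a wave of level $n$. We have $-\rho\cdot\nabla=\mathcal D_n+(h_n+h_{>n})\partial_\xi$ in its plane, $\mathcal D_n\theta=0$, and $1/L\le C\lambda_n^{1-\alpha}$. Hence
$$N_{\lambda_n}(f)\le C,\qquad N_{\lambda_n}(\mathcal D_nf)\le C\lambda_n^{1-\alpha}.$$
Convolving, we obtain
$$N_{\lambda_n}(h_n)\le C\lambda_n^{-\alpha},\qquad N_{\lambda_n}(\nabla h_{<n})\le C\lambda_n^{1-\alpha},\qquad N_{\lambda_n}(\partial_\xi T_uv_n)\le C\lambda_n^{1-\beta}e^{-\lambda_n^2u/4}.$$
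Insert $h-h(\cdot-\zeta)=\int_0^1\zeta\cdot\nabla h(\cdot-s\zeta)\,ds$ into (5.6). This gives
$$N_{\lambda_n}(\mathcal D_nT_uv_n)\le C\mu_ne^{-\lambda_n^2u/4}.$$
Thus (6.1) takes the form
$$F(u,\cdot)=\sum_{l\ge n}\varphi_{n,l}(u,\cdot),\qquad N_{\lambda_l}\big(\varphi_{n,l}(u,\cdot)\big)\le C\mu_nQ^{-\alpha(l-n)}e^{-\lambda_n^2u/4}.$$

The segment from $y+\mathsf pB_r$ to $Y_r$ is parallel to $\rho(y)$ and lies within distance $|B_r|$ of $y$. Since $|\rho(y)|\ge\frac12$, the increment of a function $\varphi$ along it is at most
$$2|B_r|\big(\|\rho\cdot\nabla\varphi\|+[\rho]_\alpha|B_r|^\alpha\|\nabla\varphi\|\big).$$
For $r\le t$ it follows that
$$\mathrm E|\varphi(Y_r)-\varphi(y+\mathsf pB_r)|\le CN_\lambda(\varphi)\min\big\{1,\,t^{\alpha/2}(1+\lambda\sqrt t)\big\}.$$
We use $\min\{1,x\}\le x^{\alpha/2}$, sum over $l$, and apply (6.4). The first term of $\Delta$ is then at most
$$C\,t^{\alpha^2/4}\sum_n\mathsf w_n(1+\sqrt{\tau_n})^{\alpha/2}\le C\,t^{H+3/2+\alpha^2/4}.\qquad∎$$

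### 6.2. Proof of part (b)

We now take closely spaced frequencies, and we shape $h_n$ so that the main term is almost constant in space. The parameters $N$, $A$, $n_0$ are chosen large, in this order. The constants $C$ depend only on $H$. Put
$$\eta:=\delta^2,\qquad Q:=1+\delta,\qquad\lambda_n:=\lceil Q^n\rceil,\qquad\mu:=\frac{c'\log Q}{\int_0^\infty x^{-2H}e^{-x^2/2}dx},\qquad\mu_n:=\mu\lambda_n^{1-2H}.$$
For $n\ge n_0$ we have $\lambda_n\in[Q^n,Q^{n+1}]$.

*Step 1. Construction.* Let $d=2N+1$. We use the $2N$ planes $(y_1,y_j)$, $j\ge2$, labelled by $(\mathbb Z/N\mathbb Z)\times\{0,1\}$. The pair $(n,p)$ lives in the plane labelled $(n\bmod N,p)$. As before, $h_{<n,p}$ and $h_{>n,p}$ are sums within that plane.

Let $\psi_{n,p}$ be the wave of frequency $\lambda_n$ and parity $p$ built from $h=h_{<n,p}$ and $G=G_n:=\delta^4A\lambda_n^{1-\alpha}$. Call its cutoff $\chi_{n,p}$ and its phase $\theta_{n,p}$. Both parities use the same $L$, so $\chi_{n,0}^2+\chi_{n,1}^2=1$. Set
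$$h_{n,p}:=A\lambda_n^{-\alpha}\,\frac{\chi_{n,p}\cos\theta_{n,p}}{\cos^2\theta_{n,p}+\delta^2},\qquad v_{n,p}:=\mu A^{-1}\lambda_n^{1-\beta}\psi_{n,p}.$$
Then $\|h_{n,p}\|\le A\lambda_n^{-\alpha}/\delta$ and $\|\nabla h_{n,p}\|\le CA\lambda_n^{1-\alpha}/\delta^2$. If $N=N(\delta,\alpha)$ is large, summing geometric series gives
$$\|\nabla h_{<n,p}\|\le G_n,\qquad\|h_{>n,p}\|\le\delta A\lambda_n^{-\alpha}.$$
The other conditions in (5.2) hold for large $n_0$.

Define $v$ and $\rho$ as in §6.1, with one component of $\rho$ for each plane. A large $A$ gives $d[v]_\beta^2\le\delta$. A large $n_0$ then gives $\|v-1\|\le\delta$ and $|\rho|\le\frac34$.

*Step 2. The leverage function.* Split $F$ as in (6.1). By (5.3) and (5.4), the first and third terms are $O(\delta\mu_ne^{-\lambda_n^2u/4})$. We evaluate the middle term by (5.5) and sum over $p$. This gives
$$-F(u,\cdot)=\sum_n\mu_n\Big((1-\mathsf b_n)\,e^{-\lambda_n^2u/2}+O(\delta)\,e^{-\lambda_n^2u/4}\Big),\qquad \mathsf b_n:=\sum_p\frac{\delta^2\chi_{n,p}^2}{\cos^2\theta_{n,p}+\delta^2}\in[0,1].\tag{6.5}$$

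We have $\int_0^\pi\delta^2(\cos^2\theta+\delta^2)^{-1}d\theta\le\pi\delta$ and $\partial_\xi\theta_{n,p}\in[\lambda_n/2,2\lambda_n]$. So, for fixed $w$, each term of $\mathsf b_n$ has integral at most $C\delta/\lambda_n$ over any $\xi$-interval of length $1/\lambda_n$. Integrating against the Gaussian density gives
$$\mathrm E[\mathsf b_n(Y_r)]\le\min\Big\{1,\ C\delta+\frac{C\delta}{\lambda_n\sqrt r}\Big\}\le C\delta+C\Big(\frac{\delta}{\lambda_n\sqrt r}\Big)^\gamma.\tag{6.6}$$

*Step 3. Summation.* For $s,k>0$, the function $\lambda^se^{-k\lambda^2u}$ is unimodal in $\lambda$, with maximum $O(u^{-s/2})$. Comparing a Riemann sum in $\log\lambda$ with its integral, we get for small $u$
$$\log Q\sum_{n\ge n_0}\lambda_n^se^{-k\lambda_n^2u}=u^{-s/2}\Big(\int_0^\infty x^{s-1}e^{-kx^2}dx+O_{s,k}(\delta)\Big).$$
With $s=2\gamma$ and $k=\frac12$, this says that $\sum_n\mu_ne^{-\lambda_n^2u/2}=c'u^{-\gamma}(1+O(\delta))$. With $s\in\{\gamma,2\gamma\}$ and $k\in\{\frac14,\frac12\}$, it bounds the remaining terms of (6.5) and (6.6) by the right side of (4.1). ∎

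## 7. Proof of Theorem 4.2 (option price)

For a bounded Borel payoff $f$, put $|f|_\ell:=\min\{\|f\|,\ell\,\mathrm{Lip}(f)\}$ and $\Psi(x,J):=\int f(x+\sqrt Jn)\phi(n)\,dn$. Then
$$\partial_J\Psi=\tfrac12\partial_x^2\Psi,\qquad|\partial_x^j\Psi|\le C|f|_\ell\,\ell^{-j}\quad\text{for }1\le j\le5,\ J\ge\ell^2/10 .\tag{7.1}$$
Let $\hat X_r:=\hat\sigma W_r-\hat\sigma^2r/2$. Let $\mathsf u(r,x):=\mathrm E[f(x+\hat X_{t-r})]$ be the Black–Scholes value, and put $\Gamma:=(\partial_x^2-\partial_x)\mathsf u$. We claim that
$$\mathrm E[f(X_t)]=\mathsf u(0,0)+\bar\sigma\hat\sigma^2\,\Theta\,\partial_x\Gamma(0,0)+O(|f|_\ell\,\mathcal E).\tag{7.2}$$
The three explicit terms are integrals of $f$ against integrable functions, and mollifying $f$ does not increase $|f|_\ell$. So we may assume that $f$ is smooth with bounded derivatives.

*Step 1. Linearization.* Put $\epsilon_s:=v(Y_s)-\hat v$. Since $\hat v$ is the mean of $v(Y_s)$ over time and randomness,
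$$\frac1t\int_0^t\mathrm E[\epsilon_s^2]\,ds\le\frac1t\int_0^t\mathrm E[(v(Y_s)-v(y))^2]\,ds\le[v]_\beta^2(td)^\beta\le\mathcal E .$$
For $\theta\in[0,1]$, let $X^\theta$ be the log-price driven by $W$ with volatility $\sigma_s^\theta:=\hat\sigma+\theta\bar\sigma\epsilon_s$. Given $B$, the variable $X_t^\theta$ is Gaussian with mean and variance
$$x_\theta=\int_0^t\sigma_s^\theta\rho(Y_s)\cdot dB_s-\frac12\int_0^t(\sigma^\theta_s)^2ds,\qquad J_\theta=\int_0^t(\sigma_s^\theta)^2(1-|\rho(Y_s)|^2)\,ds\ge\frac{\ell^2}{10}.$$
Denoting $\theta$-derivatives by dots, we have
$$\mathrm E\big[\dot x_\theta^2+|\ddot x_\theta|+|\ddot J_\theta|\big]\le C\ell^2\mathcal E,\qquad\mathrm E[\dot J_\theta^2]\le C\ell^4\mathcal E.$$
By (7.1), the function $\mathcal P(\theta):=\mathrm E[\Psi(x_\theta,J_\theta)]$ satisfies $|\mathcal P''|\le C|f|_\ell\mathcal E$. Therefore
$$\mathrm E[f(X_t)]=\mathsf u(0,0)+\mathcal P'(0)+O(|f|_\ell\mathcal E).$$

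*Step 2. The linear term.* We have $f'(\hat X_t)=\partial_x\mathsf u(0,0)+\hat\sigma\int_0^t\partial_x^2\mathsf u(s,\hat X_s)dW_s$. Hence
$$\mathcal P'(0)=\bar\sigma\,\mathrm E\Big[f'(\hat X_t)\int_0^t\epsilon_s\,(dW_s-\hat\sigma\,ds)\Big]=\bar\sigma\hat\sigma\int_0^t\mathrm E[\epsilon_s\,\Gamma(s,\hat X_s)]\,ds .$$
For $r\in[0,s]$, both $T_{s-r}v(Y_r)$ and $\Gamma(r,\hat X_r)$ are bounded martingales. Their covariation is $\hat\sigma F(s-r,Y_r)\,\partial_x\Gamma(r,\hat X_r)\,dr$. The contribution of their initial values vanishes, because $\int_0^t(T_sv(y)-\hat v)ds=0$. Thus
$$\mathcal P'(0)=\bar\sigma\hat\sigma^2\iint\mathrm E[F(s-r,Y_r)\,\Lambda_r],\qquad\Lambda_r:=\mathrm E[\partial_x\Gamma(r,\hat X_r)\,|\,B].$$

*Step 3. Decorrelation.* Explicitly,
$$\Lambda_r=(\partial_x^3-\partial_x^2)\Psi\Big(\hat\sigma\int_0^r\rho(Y_s)\cdot dB_s-\frac{\hat\sigma^2t}2,\ \ \hat\sigma^2t-\hat\sigma^2\int_0^r|\rho(Y_s)|^2ds\Big).$$
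Let $\Lambda_r^\circ$ be the same expression with $\rho(Y_s)$ replaced by $\rho(y)$. By (7.1),
$$|\Lambda_r|+|\Lambda_r^\circ|\le C|f|_\ell\,\ell^{-3},\qquad\mathrm E|\Lambda_r-\Lambda_r^\circ|\le C|f|_\ell\,\ell^{-3}[\rho]_\alpha(td)^{\alpha/2}.$$
The variable $\Lambda_r^\circ$ has mean $\partial_x\Gamma(0,0)$. It depends only on $\rho(y)\cdot B_r$, so it is independent of $\bar F(s-r,Y_r)$. Omitting arguments, we get
$$\mathrm E[F\Lambda]-\mathrm E[F]\,\partial_x\Gamma(0,0)=\mathrm E\big[(F-\bar F)(\Lambda-\mathrm E\Lambda^\circ)\big]+\mathrm E\big[\bar F(\Lambda-\Lambda^\circ)\big].$$
Since $\bar\sigma\hat\sigma^2\ell^{-3}\le4t^{-3/2}$, integrating over $r$ and $s$ proves (7.2).

*Step 4. The put.* For $f(x)=(e^\kappa-e^x)^+$ we have $|f|_\ell\le e^\kappa\ell$ and
$$\Gamma(0,0)=\frac{\mathcal V(\kappa)}{\hat\sigma t},\qquad\partial_x\Gamma(0,0)=\Gamma(0,0)\,\frac{\kappa+\hat\sigma^2t/2}{\hat\sigma^2t}.$$
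This gives (4.2) and the bound on $\mathsf e$. By linearity, $\mathsf e'(\kappa)$ is the remainder in (7.2) for the payoff $e^\kappa1_{\{x<\kappa\}}$, which has $|f|_\ell\le e^\kappa$. ∎

## 8. Proof of Theorem 3.1 (power-law skew)

### 8.1. From option price to implied volatility

**Lemma 8.1.** *Fix $R$, assume (4.2) with its error bounds, and put $\Theta_*:=t^{-3/2}\Theta$. If $\mathcal E+|\Theta_*|$ is small enough, then for $|\kappa|\le R\ell$*
$$\partial_\kappa\sigma_{\rm imp}(\kappa,t;y)=t^{-1/2}\Big(\frac{\Theta_*}{\hat v}+O(\mathcal E+\Theta_*^2)\Big),\qquad\frac{\sigma_{\rm imp}(0,t;y)}{\bar\sigma}=\hat v+O(\mathcal E+\Theta_*^2+\ell|\Theta_*|).$$
*All constants depend only on $R$.*

*Proof.* Let $\mathsf N(k,s):=\ell^{-1}\mathsf P_{BS}(\ell k,\ell s)$, so that $\partial_s\mathsf N=e^{\ell k}\phi(k/s+\ell s/2)$. For $|k|\le R$, $s\in[\frac14,4]$ and $\ell\le1$, the function $\partial_s\mathsf N$ is bounded away from zero and has bounded derivatives.

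Put $s(k):=\sigma_{\rm imp}(\ell k,t;y)/\bar\sigma$ and $n(k):=\Theta_*(k+\ell\hat v^2/2)/\hat v$. Relation (4.2) reads
$$\mathsf N(k,s(k))=\mathsf N(k,\hat v)+\partial_s\mathsf N(k,\hat v)\,n(k)+\tilde{\mathsf e}(k),\qquad|\tilde{\mathsf e}|+|\tilde{\mathsf e}'|\le C\mathcal E .$$
Monotonicity in $s$ and Taylor's formula give $s=\hat v+n+O(\mathcal E+\Theta_*^2)$. At $k=0$ this is the second claim.

Differentiating the identity in $k$ gives
$$\partial_s\mathsf N(k,s)\,s'=\partial_s\mathsf N(k,\hat v)\,n'+\tilde{\mathsf e}'-\big[\partial_k\mathsf N(k,s)-\partial_k\mathsf N(k,\hat v)-\partial_k\partial_s\mathsf N(k,\hat v)\,n\big].$$
The bracket is $O(\mathcal E+\Theta_*^2)$, so $s'=n'+O(\mathcal E+\Theta_*^2)$. Finally, $\partial_\kappa\sigma_{\rm imp}=s'/\sqrt t$. ∎

### 8.2. Proof of part (a)

Take the model of Theorem 4.1(a). Uniformly in $y$,
$$c_3t^H\le-\Theta_*\le c_4t^H,\qquad\mathcal E\le\delta c_3t^\beta+o(t^H).$$
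Since $\beta\ge H$, Lemma 8.1 gives (3.1) when $\delta$ is a small absolute constant.

If $\alpha<\beta$, then $\beta>H$ and $\mathcal E=o(t^H)$. The lemma then gives $\partial_\kappa\sigma_{\rm imp}=\mathcal S+o(t^{H-1/2})$ for $|\kappa|\le R\sqrt t$. Integrating in $\kappa$ proves (3.2). ∎

### 8.3. Proof of part (b)

Take the model of Theorem 4.1(b) with $c':=c(H+\frac12)(H+\frac32)$, and the comparison function $\bar F:=-c'u^{-\gamma}$. The estimates below hold for small $t$, and the constants in $O(\delta^\gamma)$ depend only on $H,c,\vartheta$.

By (4.1), $\Theta_*=-t^H(c+O(\delta^\gamma))$ and $\mathcal E=O(\delta^\gamma)t^H$. Lemma 8.1 gives
$$\mathcal S=-t^{H-1/2}\big(c+O(\delta^\gamma)\big),\qquad\sigma_{\rm imp}(0,t;\cdot)=\bar\sigma\big(\hat v(t;\cdot)+O(\delta^\gamma)\,t^H\big).\tag{8.1}$$
For small $\delta$ this proves (3.3).

Next, $\mathrm{Var}(X_{\vartheta t})=\bar\sigma^2\vartheta t\,(1+O(\delta))$. Using the martingales $T_{s+\vartheta t-r}v(Y_r)$ and then (4.1), we find
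$$\mathrm{Cov}\Big(\int_0^{\vartheta t}v(Y_r)dW_r,\ \hat v(t;Y_{\vartheta t})\Big)=\frac1t\int_0^t\!\!\int_0^{\vartheta t}\mathrm E\big[v(Y_r)F(s+\vartheta t-r,Y_r)\big]\,dr\,ds=-t^{H+1/2}\big(c\,\vartheta\,r_H(\vartheta)+O(\delta^\gamma)\big).$$
The drift of $X$ adds $O(t)=o(t^{H+1/2})$ to the covariance in $\mathcal R_\vartheta$. By the Cauchy–Schwarz inequality, the error in (8.1) adds $\bar\sigma^2O(\delta^\gamma)t^{H+1/2}$. Hence $\mathcal R_\vartheta=r_H(\vartheta)+O(\delta^\gamma)$, which proves (3.4). ∎

## 9. Proof of Theorem 3.2 (obstructions)

Constants in this section may depend on the model. Let $\phi_\Sigma$ be the centered Gaussian density on $\mathbb R^{1+d}$ with covariance $\Sigma$.

We use the classical parametrix estimate [Fr, Chapters 1 and 9]. For bounded $\alpha$-Hölder $a,b$ with $a$ uniformly positive definite, the transition density $p_t(z,z')$ is continuous and satisfies
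$$\big|p_t(z,z')-\phi_{ta(z)}(z'-z)\big|\le C\,t^{\alpha/2}\,\phi_{CtI}(z'-z),\qquad0<t\le1.\tag{9.1}$$
The parametrix is usually frozen at $z'$. Freezing it at $z$ changes it by a term of the size allowed in (9.1).

### 9.1. Preliminary results

For $\zeta=(\zeta_0,\dots,\zeta_d)$ define
$$k(\zeta;a):=\frac12\int_0^1\phi_{sa}(\zeta)\,\partial^2_{\zeta_0}\Phi\Big(\frac{-\zeta_0}{\sqrt{a_{00}(1-s)}}\Big)ds,\qquad\mathsf m(\zeta):=C\int_0^1\phi_{CsI}(\zeta)\,\frac{e^{-\zeta_0^2/(C(1-s))}}{1-s}\,ds .$$
The function $\mathsf m$ has finite moments of all orders, because $\int_0^1(s(1-s))^{-1/2}ds<\infty$. For large $C$ and for $a,a'$ in the range of the diffusion matrix,
$$|k(\zeta;a)|\le\mathsf m(\zeta),\qquad|k(\zeta;a)-k(\zeta;a')|\le|a-a'|\,\mathsf m(\zeta).\tag{9.2}$$
Put
$$\mathcal L_t(z):=\int\big(V(z+\sqrt t\zeta)-V(z)\big)k(\zeta;a(z))\,d\zeta,\qquad\mathcal O_t(z):=\int\big|V(z+\sqrt t\zeta)-V(z)\big|\,\mathsf m(\zeta)\,d\zeta .$$

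**Lemma 9.1.** *Uniformly in $z$, as $t\downarrow0$,*
$$\sqrt{\frac t{2\pi}}\;\mathcal S(t;z)=\mathrm P_z(X_t<x)-\frac12+O(\sqrt t)=\mathcal L_t(z)+O\big(t^{\alpha/2}\mathcal O_t(z)+\sqrt t\big).$$

*Proof.* Let $s_0:=\sigma_{\rm imp}(0,t;z)\sqrt t$. Since $2\Phi(s_0/2)-1=\mathsf P(0,t;z)\le\mathrm E_z|X_t-x|$, we have $s_0=O(\sqrt t)$. Differentiating (2.2) at $\kappa=0$ gives
$$\mathrm P_z(X_t<x)=\Phi(s_0/2)+\sqrt t\,\phi(s_0/2)\,\mathcal S(t;z).$$
This proves the first equality.

Now apply Itô's formula to $\mathsf u(s,x'):=\Phi\big((x-x')/\sqrt{V(z)(t-s)}\big)$:
$$\mathrm P_z(X_t<x)-\frac12=\frac12\int_0^t\mathrm E_z\big[(V(Z_s)-V(z))\,\partial_{x'}^2\mathsf u(s,X_s)-V(Z_s)\,\partial_{x'}\mathsf u(s,X_s)\big]ds .$$
The last term contributes $O(\sqrt t)$, because $X_s$ has density at most $C/\sqrt s$ and $\int|\partial_{x'}\mathsf u|\,dx'=1$. In the first term we insert (9.1) and rescale. The Gaussian part gives $\mathcal L_t(z)$, and the remainder gives $O(t^{\alpha/2}\mathcal O_t(z))$. ∎

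We say that $V$ has *mean exponent* $s\in[0,1)$ on an open set $O$ if, for every compact $\mathcal C\subset O$,
$$\int_{\mathcal C}|V(z+h)-V(z)|\,dz\le C_{\mathcal C}|h|^s\quad\text{for all }h.$$
Let $\Omega_s(r)$ be $r^s$, $r\log(e+1/r)$ or $r$, according as $s<1$, $s=1$ or $s>1$.

**Lemma 9.2.** *If $V$ has mean exponent $s$ on $O$ and $\varphi\in C^1_c(O)$, then for small $t$*
$$\Big|\int\varphi(z)\,\mathcal S(t;z)\,dz\Big|\le C\,t^{-1/2}\,\Omega_{\alpha+s}(\sqrt t).$$

*Proof.* We have $\int|\varphi|\mathcal O_t\le Ct^{s/2}$. By Lemma 9.1 it therefore suffices to bound $\int\varphi\mathcal L_t$.

Fix $\zeta$. By (9.2), the function $g(z):=\varphi(z)k(\zeta;a(z))$ has $\alpha$-Hölder norm at most $C\mathsf m(\zeta)$. Put $R(h):=\int g(z)(V(z+h)-V(z))dz$. Then
$$|R(2h)-2R(h)|=\Big|\int\big(g(z-h)-g(z)\big)\big(V(z+h)-V(z)\big)dz\Big|\le C\,\mathsf m(\zeta)\,|h|^{\alpha+s}.$$
For $0<|h|<1$, choose $J$ with $2^J|h|\in[1,2)$ and iterate:
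$$|R(h)|\le2^{-J}|R(2^Jh)|+C\,\mathsf m(\zeta)\sum_{0\le j<J}2^{-j}(2^j|h|)^{\alpha+s}\le C\,\mathsf m(\zeta)\,\Omega_{\alpha+s}(|h|).$$
For $|h|\ge1$ the same bound is trivial. Take $h=\sqrt t\zeta$, use $\Omega_{\alpha+s}(\sqrt t|\zeta|)\le(1+|\zeta|)\Omega_{\alpha+s}(\sqrt t)$, and integrate in $\zeta$. ∎

### 9.2. Proof of part (a), and of part (b) when $\alpha+\beta>2H$

Part (a) is Lemma 9.2 with $s=\beta$.

The set in part (b) is the union over $n\in\mathbb N$ of the sets
$$E_n:=\big\{z:\ \mathcal S(t;z)\le-t^{H-1/2}/n\ \text{ for all }t\le1/n\big\}.$$
The skew is continuous in $z$, by the continuity of $p_t$ and the Gaussian bound in (9.1). So each $E_n$ is closed, and it suffices to show that its interior is empty.

Lemma 9.2, applied to a nonzero $\varphi\ge0$, shows the following.

$(*)$ *If $O\subset E_n$ is open and nonempty, then $V$ has no mean exponent $s$ on $O$ with $\alpha+s>2H$.*

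This settles the case $\alpha+\beta>2H$. ∎

### 9.3. Proof of part (b) for one-factor models

Here $d\in\{0,1\}$, and $a,b,\mathcal S$ depend only on the last coordinate $\xi$. Suppose that $E_n$ contains all states with $\xi$ in an open interval $I$.

*Case 1: $a_{0d}\equiv0$ on $I$.* Then $d=1$. Consider the model obtained by setting $a_{01}=0$ everywhere. By localization of the martingale problem [SV], the two models have the same law until $Y$ leaves $I$. From a fixed $\xi\in I$, this happens before time $t$ with probability $O(t)$.

In the new model, given $Y$, the variable $X_t-x$ is Gaussian with some variance $J=O(t)$ and mean $-J/2$. Hence $\mathrm P_z(X_t<x)=\frac12+O(\sqrt t)$ in both models. By Lemma 9.1 the skew is bounded, a contradiction.

*Case 2: $a_{0d}\not\equiv0$ on $I$.* Shrinking $I$, we may assume $|a_{0d}|\ge c>0$ on $I$. We prove the following claim: *if $V$ has mean exponent $s$ on $I$ and $s+\alpha<1$, then it has mean exponent $s+\alpha$ on $I$.* Starting from $s=0$, finitely many applications of the claim contradict $(*)$.

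Since $\mathcal S\le0$ on $I$ for small $t$, Lemma 9.2 bounds the local $L^1$ norms of $\mathcal S$. By Lemma 9.1, for each compact $\mathcal C\subset I$,
$$\int_{\mathcal C}\big(|\mathcal L_t|+t^{\alpha/2}\mathcal O_t\big)\,d\xi\le C\,t^{(s+\alpha)/2}.\tag{9.3}$$

Let $\mathcal L_t^a$ be $\mathcal L_t$ with the matrix in $k$ frozen at a value $a$. The kernel $k$ is odd. So $V\mapsto\mathcal L_t^a$ is the Fourier multiplier with symbol $\mathsf k_a(\sqrt t\,\omega)$, where $\mathsf k_a(\omega):=\int e^{i\omega\zeta_d}k(\zeta;a)d\zeta$. This symbol has bounded derivatives and vanishes at $0$. Gaussian integration by parts gives
$$\mathsf k_a'(0)=\frac{i\,a_{0d}}{4\sqrt{2\pi}\;a_{00}^{3/2}}.$$
Hence there is an annulus $\omega_0\le|\omega|\le4\omega_0$ on which $|\mathsf k_{a(\xi)}|$ is bounded below, uniformly in $\xi\in I$.

Let $\varrho$ be smooth and supported in this annulus, with $\sum_{j\in\mathbb Z}\varrho(2^{-j}\omega)=1$ for $\omega\ne0$. Let $V_j$ be the Littlewood–Paley piece of $V$ with symbol $\varrho(2^{-j}\omega)$, and put $t=4^{-j}$.

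For each $\xi\in I$, divide $\varrho(\omega)$ and $\omega\varrho(\omega)$ by $\mathsf k_{a(\xi)}(\omega)$. The quotients are smooth and compactly supported, uniformly in $\xi$. Therefore
$$|V_j(\xi)|+2^{-j}|V_j'(\xi)|\le C\int_{\mathbb R}\frac{|\mathcal L^{a(\xi)}_t(\xi+\sqrt t\,r)|}{(1+|r|)^4}\,dr\le C\int_{\mathbb R}\frac{\big(|\mathcal L_t|+|\sqrt t\,r|^\alpha\mathcal O_t\big)(\xi+\sqrt t\,r)}{(1+|r|)^4}\,dr,$$
where the last step uses (9.2).

Integrate over $\xi$ in a compact $\mathcal C\subset I$. The values of $r$ for which $\sqrt t|r|$ exceeds half the distance from $\mathcal C$ to $\partial I$ contribute $O(t^{3/2})$. The remaining values are controlled by (9.3) on a larger compact set. For large $j$ we obtain
$$\int_{\mathcal C}\big(|V_j|+2^{-j}|V_j'|\big)\,d\xi\le C\,2^{-j(s+\alpha)}.$$
The low-frequency part of $V$ is Lipschitz. For small $h$ it follows that
$$\int_{\mathcal C}|V(\xi+h)-V(\xi)|\,d\xi\le C|h|+C\sum_{j\ge0}\min\{1,2^j|h|\}\,2^{-j(s+\alpha)}\le C|h|^{s+\alpha}.$$
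For the other values of $h$ this bound is trivial. The claim follows. ∎

## Appendix A. Miscellanea

### A.1. Proof of Corollary 3.3

Necessity and the last assertion follow from Theorem 3.2(b) and Baire's theorem.

If $\alpha+\beta\le2H$, put $\beta':=\max\{\beta,H\}$ and $\alpha':=2H-\beta'$. Then $\alpha\le\alpha'\le\beta'$, and Theorem 3.1(a) gives a model in $\mathcal M(\alpha',\beta')\subset\mathcal M(\alpha,\beta)$. ∎

### A.2. Proof of Corollary 3.4

The Markov property is clear from the construction. Given the shocks, the integrated variance is bounded by a finite constant, so $S$ is a continuous martingale.

Put $\bar\sigma:=\varsigma_0$. A shock occurs in $[0,t]$ with probability $O(t)$. If none occurs, then $\varsigma_s=\bar\sigma(1+O(t))$ is deterministic on $[0,t]$. In that case, given $B$, the mean of $X_t$ differs from that in (2.1) by $O(t^{3/2})$ in $L^1$, and the variance differs by $O(t^2)$.

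By (7.1), the expectation $\mathrm E[f(X_t)]$ therefore changes by $O(t\|f\|)$. So (4.2) holds with $\mathcal E$ replaced by $\mathcal E+O(\sqrt t)=\mathcal E+o(t^H)$. The proofs of (3.1)–(3.3) in Section 8 then apply unchanged.

For the moments, let $I_t:=\int_0^t\varsigma_s^2ds$ and let $N_t$ count the shocks. By [CC, Lemma 5.4], $I_t\le Ct+CN_t^{1-2D}t^{2D}$. Conversely, $I_t\ge ct$ if there is no shock. If there is exactly one shock and it occurs before $t/2$, then $I_t\ge ct^{2D}$, and this event has probability of order $t$. Hence $\mathrm E[I_t^{q/2}]$ has exact order $t^{q/2}+t^{Dq+1}$.

Since $\frac12\le v\le2$, the Burkholder–Davis–Gundy inequalities give the same order for the $q$-th moment of the martingale part of $X_t$. The drift has $q$-th moment $O(t^q+t^{2Dq+1})$, which is negligible. ∎
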